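# A short proof that differential cuts cannot be eliminated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platzer's differential cut theorem says that differential cuts strictly increase the deductive power of differential induction. We prove it in half a page, for arbitrary proofs and arbitrary quantifier-free invariants. For the system $x'=y,\ y'=0$, no differential invariant can distinguish two points of the $x$-axis. The calculus without differential cuts therefore remains sound if the system is imagined to jump along that axis. Separate supplements repair a step in the original proof and reprove Platzer's two theorems on auxiliary variables.

## 1. Earlier work and what is new

Differential induction and differential cuts were introduced by Platzer [1]. Let $\mathcal{DI}$ be the calculus of differential induction, and let $\mathcal{DCI}$ be its extension by differential cuts. Both are defined in Section 2. The central result of [2] is the following.

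**Theorem 1** (Platzer [2, Theorem 7.1]). *$\mathcal{DCI}$ proves strictly more than $\mathcal{DI}$.*

The only earlier proof I know is the one in [2]. The survey [3, Theorem 3.26] refers to it. Later work compares proof rules for algebraic invariants [4] and proves completeness for stronger calculi that include differential cuts [5].

The proof in [2] uses the formula
$$x\ge0\land y\ge0\ \to\ [x'=y,\ y'=1]\,(x\ge0\land y\ge0)$$
and has two parts.

* A structure lemma [2, Lemma A.1] extracts a finite family of differential invariants from an arbitrary proof. It is established by analysing proofs that have the fewest generalizations and cuts, and reducing them to a Horn query.
* Such a family is then excluded using Lebesgue measure, lexicographic leading monomials, parity of degrees and limits at infinity. One step of this part is incorrect as written; see Section 4.2.

**What is new** is the proof in Section 3, which needs neither part. We change $y'=1$ to $y'=0$. The algebra then reduces to one observation: if $g$ is continuous and $y\,g(y)\ge0$ for all $y$, then $g(0)=0$. The structure lemma is replaced by a one-line reinterpretation of the modality. The proof uses no cited result, not even the soundness of the calculus.

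Proving a rule independent by reinterpreting the language is a classical method, used for example by Bernays [6]. The easy half of the proof, the derivation with a differential cut, follows [2].

## 2. The calculus

We use the calculus of [2]. A *state* assigns real numbers to the variables. The letters $F,G,H,C$ denote formulas built with $\land$ and $\lor$ from atoms $p=0$, $p\ge0$ and $p>0$, where $p$ is a polynomial. As in [2], negations are resolved and comparisons are written with right-hand side $0$.

General formulas are propositional combinations of these and of *boxes* $[\mathbf x'=\theta\ \&\ H]F$, where $\theta$ is a vector of polynomials. The intended meaning of a box is that $F$ holds along the solution from the current state for as long as that solution stays in $H$. We omit $H$ when it is *true*.

For a given equation $\mathbf x'=\theta$, put
$$\dot p=\sum_i\theta_i\,\frac{\partial p}{\partial x_i}.$$
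Let $\dot F$ be the **conjunction** of the formulas $\dot p\sim0$ over all atoms $p\sim0$ of $F$.

The calculus $\mathcal{DI}$ has two groups of rules. The *background rules* are the propositional sequent rules, including ordinary cut, and all inferences that are instances of valid first-order real arithmetic. They treat boxes as unanalysed atoms. The *modal rules* are differential induction, differential weakening and generalization:

$$
\mathrm{DI}\ \frac{H\vdash\dot F}{F\vdash[\mathbf x'=\theta\ \&\ H]F}
\qquad\qquad
\mathrm{DW}\ \frac{H\vdash F}{F\vdash[\mathbf x'=\theta\ \&\ H]F}
$$

$$
\mathrm{gen}\ \frac{F\vdash G}{[\mathbf x'=\theta\ \&\ H]F\vdash[\mathbf x'=\theta\ \&\ H]G}.
$$

The calculus $\mathcal{DCI}$ adds the differential cut:

$$
\mathrm{DC}\ \frac{F\vdash[\mathbf x'=\theta\ \&\ H]C\qquad F\vdash[\mathbf x'=\theta\ \&\ H\land C]F}{F\vdash[\mathbf x'=\theta\ \&\ H]F}.
$$

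A *reading* is any assignment of a truth value to each box in each state. A sequent is *valid* under a reading if it is true in all states. The background rules preserve validity under every reading, because they do not look inside boxes.

## 3. Proof of Theorem 1

Every $\mathcal{DI}$ proof is a $\mathcal{DCI}$ proof. Let $\alpha$ be the system $x'=y,\ y'=0$, and let $Q$ be $x\ge0\land y\ge0$. We show that
$$Q\vdash[\alpha]Q\tag{1}$$
is provable in $\mathcal{DCI}$ but not in $\mathcal{DI}$. Any variables other than $x,y$ are held fixed and suppressed from the notation.

**Step 1: (1) is provable with a differential cut.** Since $0\ge0$, rule DI gives $y\ge0\vdash[\alpha]\,y\ge0$, and hence $Q\vdash[\alpha]\,y\ge0$. Since $\dot Q$ is $y\ge0\land0\ge0$, rule DI also gives $Q\vdash[\alpha\ \&\ y\ge0]Q$. Rule DC now yields (1).

**Step 2: if $\dot F$ is valid for $\alpha$, then the truth value of $F(x,0)$ does not depend on $x$.** Let $p$ be the polynomial of any atom of $F$. Then
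$$\dot p=y\,p_x\ge0\quad\text{everywhere},$$
where $p_x=\partial p/\partial x$. So $p_x\ge0$ for $y>0$, and $p_x\le0$ for $y<0$. By continuity, $p_x(x,0)=0$ for all $x$. Thus $p(x,0)$ does not depend on $x$.

**Step 3: (1) is not provable without differential cuts.** Read
$$[\alpha]G\qquad\text{as}\qquad y=0\to G(-1,0),$$
and read every box with a different equation or domain as true.

We check that the modal rules preserve validity under this reading. Their premises contain no boxes, so they keep their usual meaning. For systems other than $\alpha$, their conclusions are trivially valid. For $\alpha$:

* **DI.** If $\dot F$ is valid, then $F(x,0)$ implies $F(-1,0)$ by Step 2.
* **DW.** If $F$ is valid, then $F(-1,0)$ holds.
* **gen.** If $F\to G$ is valid, then $F(-1,0)$ implies $G(-1,0)$.

By induction on proofs, every sequent provable in $\mathcal{DI}$ is valid under this reading. But (1) is false at the origin, because $Q(0,0)$ is true and $Q(-1,0)$ is false. ∎

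## 4. Supplements

Nothing in this section is needed for Theorem 1.

### 4.1 What else the same proof gives

**(a) Other conventions.** Step 2 uses only $\dot p\ge0$. So the theorem also holds if DI asks only for $\dot p\ge0$ at a strict atom $p>0$, or allows atoms $p\ne0$ with the condition $\dot p=0$. It even holds if invariants may contain arbitrary $C^1$ functions in place of polynomials.

**(b) An equational example.** The proof also works with $x=0\land y=0$ in place of $Q$, cutting with $y=0$. So $\mathcal{DI}$ cannot prove that a free particle at rest at the origin stays there.

**(c) The variable $y$ need not be constant.** The system $x'=y,\ y'=y^4$ is mentioned as a further example in [2, Section 7]. For it, $\dot p=y\,(p_x+y^3p_y)$. If $\dot p\ge0$ everywhere, the second factor vanishes on $y=0$, so again $p_x(x,0)=0$. Step 1 now uses $y^4\ge0$, and Step 3 is unchanged.

**(d) Open induction does not replace cuts.** The paper [2] also considers the rule
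$$
\mathrm{DI}^\circ\ \frac{H\land F\vdash\dot F}{F\vdash[\mathbf x'=\theta\ \&\ H]F}\qquad(F\text{ defines an open set}).
$$
Sequent (1) remains unprovable when this rule is added to $\mathcal{DI}$. Indeed, suppose the premise is valid for $\alpha$ and $F(a,0)$ holds. Then each atom of $F$ satisfies $y\,p_x\ge0$ near $(a,0)$. So the polynomial $p_x(x,0)$ vanishes near $a$, and hence identically. Thus $F(-1,0)$ holds, as Step 3 requires.

### 4.2 The original example

Let $\beta$ be $x'=y,\ y'=1$. The proof in [2] asserts that the lexicographically leading term of $\dot p$ comes from the leading term of $p$. It deduces that $\dot p\ge0$ cannot hold everywhere if $p$ has odd degree in $x$. This fails for $p=x+y^3+y$, where $\dot p=3y^2+y+1>0$. The example itself is nevertheless correct.

**Proposition 2.** *$Q\vdash[\beta]Q$ is not provable in $\mathcal{DI}$.*

*Proof.* Suppose it has a proof. Reading all boxes as true shows that every box-free sequent in the proof is valid.

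Take the polynomials in the atoms of the invariants used in its DI steps for $\beta$. Set all variables other than $x,y$ to $0$, and discard the polynomials that become zero. This leaves a finite set $P$, and each $p\in P$ satisfies $y\,p_x+p_y\ge0$ everywhere.

No $p\in P$ vanishes on the whole line $x=0$. To see this, note that for each $c>0$ the function
$$t\mapsto p\big((t^2-c^2)/2,\ t\big)$$
is nondecreasing. If $p$ vanished on $x=0$, this function would vanish at $t=\pm c$, and hence on $[-c,c]$. The corresponding arcs cover the half-plane $x<0$, so $p$ would be the zero polynomial.

We can therefore choose $b>0$ with $p(0,b)\ne0$ for all $p\in P$. Then choose $\varepsilon>0$ so that each $p\in P$ has the same sign at the states $u=(0,b)$ and $v=(-\varepsilon,b)$, in which all other variables are $0$.

Read $[\beta]G$ as "if the current state is $u$, then $G$ holds at $v$", and read all other boxes as true. Each DI step for $\beta$ in the given proof has a valid conclusion, because its invariant has the same truth value at $u$ and $v$. All other steps preserve validity as in Section 3. But $Q\vdash[\beta]Q$ is false at $u$, a contradiction. ∎

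### 4.3 Auxiliary variables

The rule DA of [2] infers $\phi\vdash[\mathbf x'=\theta\ \&\ H]\phi$ from
$$\vdash\phi\leftrightarrow\exists y\,\psi\qquad\text{and}\qquad\psi\vdash[\mathbf x'=\theta,\ y'=\vartheta\ \&\ H]\psi,$$
provided $y$ is new and its equation has global solutions. Theorems 6.1 and 6.2 of [2] say that DA strictly increases the power of $\mathcal{DCI}$, without and with $\mathrm{DI}^\circ$ respectively. One more reading proves both, for the same example as in [2].

**Theorem 3** (Platzer). *The sequent $x>0\vdash[x'=-x]\,x>0$ is provable with DA and DI. It is not provable in $\mathcal{DCI}$, even with $\mathrm{DI}^\circ$ added.*

*Proof.* The derivation is Platzer's. Take $y'=y/2$ and $\psi\equiv(xy^2-1=0)$. Then $x>0\leftrightarrow\exists y\,\psi$ is valid, and DI applies because $-xy^2+2xy\cdot y/2=0$.

For unprovability, we let solutions reach their limit $0$. Read $[x'=-x\ \&\ H]G$ as true at $x=a$ exactly when

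> $G(b)$ holds for every $b$ such that $0\le b\le a$ and $H$ holds throughout $[b,a]$.

Other variables are held fixed, and boxes for other equations are read as true. The sequent is false under this reading: take $a=1$ and $b=0$. It remains to check the rules for the equation $x'=-x$. Rules DW and gen are immediate. We also need the following fact.

$(*)$ *If $0\le s\le a$, $F(a)$ holds, and $\dot F$ holds on $(s,a)$, then $F(s)$ holds.*

Indeed, each atom of $F$ satisfies $-x\,p_x\ge0$ on $(s,a)$, where $x>0$. So $p(s)\ge p(a)$, with equality if the atom is an equation. Every atom true at $a$ is therefore true at $s$, which proves $(*)$.

Now assume the premises of the rule are valid, $F(a)$ holds, $0\le b\le a$, and $H$ holds on $[b,a]$. We must show $F(b)$.

* **DI.** Apply $(*)$ with $s=b$.
* **DC.** The left premise gives $C$ at every point of $[b,a]$. The right premise then gives $F(b)$.
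* **$\mathrm{DI}^\circ$.** Let $s=\inf\{c\in[b,a]: F\text{ holds on }[c,a]\}$. The premise gives $\dot F$ on $(s,a)$, so $F(s)$ holds by $(*)$. Since $F$ is open, $s>b$ would contradict the definition of $s$. Hence $s=b$. ∎
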